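\documentclass[12pt,reqno]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,amsfonts,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\renewcommand{\L}{\bm{L}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\numberwithin{equation}{section}

\title[Non-uniqueness without an unstable vortex]{Non-uniqueness for the forced hypodissipative Navier-Stokes equations without an unstable~vortex}
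\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Albritton and Colombo that Leray-Hopf solutions of the forced Navier-Stokes equations on $\R^2$ with dissipation $(-\Delta)^{\beta/2}$, $0<\beta<2$, need not be unique. Earlier proofs rest on a spectrally unstable Euler vortex. We use instead an explicit vortex, switched on in short pulses. A perturbation displaces the vortex, and diffusion passes the displacement on to the next, larger pulse. The map from one scale to the next is nearly of rank one, and so its leading eigenvalue is easy to find.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the Cauchy problem for the system
\begin{equation}\label{eq:NS}
\tag{NS$_\beta$}
\left\lbrace
\begin{aligned}
\p_t u + u \cdot \nabla u + \nabla p+\Lambda^\beta u &= f \\
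\div u &= 0
\end{aligned}
\right.
\quad \text{ in } \R^2 \times \R_+ \, ,
\end{equation}
with $\Lambda^\beta = (-\Delta)^{\beta/2}$, a force $f \in L^1_t L^2_x$, and a divergence-free initial velocity $u_0 \in L^2(\R^2)$. Following~\cite{Leray}, one calls a distributional solution $u \in L^\infty_t L^2_x \cap L^2_t \dot H^{\beta/2}_x$ a \emph{Leray-Hopf solution} if $u(t) \to u_0$ in $L^2$ as $t \to 0^+$ and, for every $t>0$,
\begin{equation}\label{eq:energy}
\frac12 \norm{u(t)}_{L^2}^2 + \int_0^t \norm{\Lambda^{\frac\beta2} u}_{L^2}^2 \, ds \leq \frac12 \norm{u_0}_{L^2}^2 + \int_0^t \int_{\R^2} f \cdot u \, dx \, ds \, .
\end{equation}
Such solutions are unique for $\beta=2$. Albritton and Colombo~\cite[Theorem 1.1]{AC} proved that uniqueness fails for every weaker dissipation.

\begin{theorem}[Albritton-Colombo]\label{thm:main}
Let $0<\beta<2$. There is a force $f \in L^1_t L^2_x(\R^2 \times \R_+)$ for which~\eqref{eq:NS} has two Leray-Hopf solutions $u$ and $\bar u$ starting from $u_0 \equiv 0$, with
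\[
u \neq \bar u \text{ on } \R^2 \times (0,T) \text{ for every } T>0 \, .
\]
Both solutions are smooth for $t>0$ and satisfy~\eqref{eq:energy} with equality.
\end{theorem}

Our purpose is to prove this theorem by elementary means.

The proof in~\cite{AC} takes as input Vishik's unstable vortex~\cite{Vishik1,Vishik2,Notes}, together with its instability in similarity variables, and adds a quasilinear perturbation argument. The shortest proof we know of is due to Mengual and Solera~\cite{MS}. They dispense with the nonlinear argument by a trick of Golovkin~\cite{Golovkin}, which Dolce and Mescolini~\cite{DM} had applied to the Euler equations. Namely, if divergence-free fields $v$ and $w$ satisfy the \emph{linearized} equation
\begin{equation}\label{eq:lin}
\p_t w + \Lambda^\beta w + \PP( v \cdot \nabla w + w \cdot \nabla v) = 0 \, ,
\end{equation}
where $\PP$ is the Leray projection, then both $v+w$ and $v-w$ solve~\eqref{eq:NS} with
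\begin{equation}\label{eq:force}
f = \p_t v + \Lambda^\beta v + v \cdot \nabla v + w \cdot \nabla w \, .
\end{equation}
We use this trick too. It leaves the main difficulty, which is to find a background $v$ for which~\eqref{eq:lin} has a non-zero solution with zero initial data. In~\cite{MS}, this takes a smooth unstable Euler vortex, supplied by~\cite{CFMS1,CFMS2}, and a singular perturbation argument showing that the unstable eigenvalue survives the self-similar drift and the dissipation.

We need neither of these ingredients. Our source of growth is \emph{Galilean invariance}. If $U$ is any steady Euler flow and $c$ is a constant vector, then $c+U(x-sc)$ solves the Euler equations in the time variable $s$. Hence
\begin{equation}\label{eq:galilei}
c - s \, c \cdot \nabla U
\end{equation}
solves the linearized Euler equations. This growth is only linear, but the force allows us to repeat it. We let $v$ consist of short, strong pulses of one compactly supported vortex, at scales which shrink geometrically as $t \to 0^+$. Each pulse turns the incoming perturbation into a large multiple of a derivative of $U$, up to a smaller error. The dissipation then spreads this field beyond the support of $U$, and this provides the drift $c$ for the next pulse. Thus the dissipation is a working part of the mechanism.

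The proof below uses only textbook analysis. As always with Golovkin's trick, the force depends on $w$. We therefore do not recover the radial symmetry of the force constructed in~\cite{AC}, which is not part of the statement of their theorem.

\emph{Previous work}. Instability in similarity variables was proposed as a cause of non-uniqueness by Jia and \v{S}ver\'ak~\cite{JS}. With a force, it was realized by Vishik for the Euler equations and by Albritton, Bru\'e, and Colombo~\cite{ABC} for three-dimensional Leray solutions.

Several of our tools come from elsewhere. The linearized Euler equations around a vortex were solved explicitly in the first angular mode by Smith and Rosenbluth~\cite{SR}; see also~\cite[Section 3.1]{BCV}. Llewellyn Smith~\cite{LS} found that this mode grows without bound when the vortex has zero circulation. We rederive what we need of these results. Alternating rapid motion with periods of pure diffusion is the device behind Backus's dynamo~\cite{Backus}. Filonov and Khodunov~\cite{FK} combined Golovkin's trick with a geometric sequence of time intervals in a dyadic model. Finally, the transfer of a perturbation from each vortex to a larger one drives the recent unforced constructions~\cite{Coiculescu,HQSZ}, where the individual vortices are exponentially unstable. What appears to be new here is that the translation mode, fed back by diffusion, can take the place of an unstable vortex.

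\section{Preliminaries}\label{sec:prelim}

Fix $\beta \in (0,2)$. We write $(r,\theta)$ for polar coordinates, $R_\theta$ for the rotation by the angle $\theta$, and $x^\perp = (-x_2,x_1)$. A prime denotes $\p_r$. Our vortex is
\begin{equation}\label{eq:vortex}
U(x) = \zeta(r) \, x^\perp \, , \qquad
\zeta(r) = \begin{cases} e^{-1/(1-r^2)} & \text{if } r<1 \, , \\ 0 & \text{if } r \geq 1 \, . \end{cases}
\end{equation}
It is smooth and compactly supported, and $\zeta'<0$ on $(0,1)$.

The perturbations will lie in the first angular mode. Let $X^k$ be the closed subspace of $H^k(\R^2;\C^2)$ consisting of the divergence-free fields with
\begin{equation}\label{eq:sym}
W(R_\theta x) = e^{i\theta} R_\theta W(x) \quad \text{ for all } \theta \, .
\end{equation}
This symmetry is preserved by $\PP$, by dilations, and by radial Fourier multipliers. In particular, $e^{-t\Lambda^\beta}$ is a contraction semigroup on each $X^k$, and it maps $X^0$ boundedly into $X^k$ when $t>0$.

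The \emph{profile} of $W \in X^4$ is the function $h(r) = W_1(re_1)$, $r \geq 0$, where $e_1=(1,0)$. By Sobolev embedding, $\norm{h}_{C^2} \les \norm{W}_{H^4}$ and $h(r) \to 0$ as $r \to \infty$. The profile determines the field. Indeed, \eqref{eq:sym} gives $W = e^{i\theta}(h e_r + \tilde h e_\theta)$ for some $\tilde h(r)$, and $\div W=0$ reads $(rh)'+i\tilde h=0$, so that
\begin{equation}\label{eq:rep}
W = e^{i\theta} \big( h \, e_r + i (rh)' \, e_\theta \big) \, .
\end{equation}
We define a bounded linear functional on $X^4$ and the \emph{translation mode} by
\begin{equation}\label{eq:ellZ}
\ell(W) := h(1) \, , \qquad Z := -(\p_1 + i\p_2) U \, .
\end{equation}
Since $U(R_\theta x) = R_\theta U(x)$ and $R_\theta^{-1}(1,i) = e^{i\theta}(1,i)$, the field $Z$ belongs to every $X^k$. Its first component is $(\p_1+i\p_2)(x_2\zeta)$, so its profile is $i\zeta$.

\begin{lemma}[Linearized Euler operator]\label{lem:L}
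The operator
\[
\L W := -\PP ( U \cdot \nabla W + W \cdot \nabla U )
\]
is bounded on $X^k$ for every integer $k \geq 0$. If $W \in X^4$ has profile $h$, then $\L W$ has profile
\begin{equation}\label{eq:M}
Mh(r) := i \int_r^\infty ( \zeta h' - \zeta' h ) \, d\rho \, .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq:sym} at $\theta=0$ gives $x^\perp \cdot \nabla W = iW + W^\perp$. Therefore
\[
\L W = -\PP \big[ \zeta \, (iW + 2W^\perp) + (W \cdot \nabla \zeta) \, x^\perp \big] \, .
\]
The bracket satisfies~\eqref{eq:sym}, and it is the product of $W$ with a smooth, compactly supported matrix. This proves the first claim.

By~\eqref{eq:rep} and~\eqref{eq:vortex},
\[
\curl W = i e^{i\theta} r^{-2} (r^3 h')' \, , \qquad (\curl U)' = (2\zeta + r\zeta')' = r^{-2} (r^3 \zeta')' \, .
\]
Let $g$ be the profile of $\L W$. The identity $\curl \L W = - \zeta \p_\theta \curl W - W \cdot \nabla \curl U$ becomes
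\[
i (r^3 g')' = \zeta (r^3 h')' - h (r^3 \zeta')' = \big( r^3 (\zeta h' - \zeta' h) \big)' \, .
\]
Integrating from $r=0$ yields $g' = -i(\zeta h' - \zeta' h)$. Since $g$ vanishes at infinity, $g = Mh$.
\end{proof}

\subsection{Strategy}

For the background $v = a(t) U(x)$, equation~\eqref{eq:lin} takes the form
\begin{equation}\label{eq:pulse}
\p_t W + \Lambda^\beta W = a(t) \L W \, .
\end{equation}
We look for a solution which, after one pulse $a$ and a unit time of pure diffusion, is an amplified copy of its initial value, dilated by a factor $\lambda>1$. Rescalings of such a solution can be joined end to end all the way down to $t=0$.

For $W \in X^4$, the mean of $W$ over the unit disc is $\ell(W)(1,i)$. This mean plays the role of $c$ in~\eqref{eq:galilei}: we will show that a very short pulse of large mass $A = \int a \, dt$ sends $W$ approximately to $A\ell(W)Z$. After diffusion and rescaling, one period therefore acts approximately as
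\[
W \mapsto A \, \ell(W) \, (e^{-\Lambda^\beta} Z)(\lambda \, \cdot) \, .
\]
This operator has rank one. It has the eigenvalue $A\kappa$, where $\kappa$ is the value of the profile of $e^{-\Lambda^\beta}Z$ at $r=\lambda$. Without diffusion, $\kappa$ would be zero. We choose first $\lambda$ so that $\kappa \neq 0$, then $A$ large, and last the duration of the pulse small.

\section{Linear theory}\label{sec:linear}

Here we construct one period of the perturbation.

\begin{proposition}[Self-reproducing perturbation]\label{pro:period}
There exist $\lambda>1$, $t_0>0$, a real function $a \in C^\infty_0((t_0,\lambda^\beta t_0))$, a number $\mu \in \C$ with $|\mu| \geq 1$, and a solution $W$ of~\eqref{eq:pulse}, belonging to $C^\infty([t_0,\infty);X^k)$ for all $k$, such that $W(\cdot,t_0) \neq 0$ and
\begin{equation}\label{eq:period}
W(\lambda x, \lambda^\beta t_0) = \mu \, W(x,t_0) \, .
\end{equation}
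\end{proposition}

\begin{proof}
The constants $C$ below, and those implicit in $\les$, do not depend on the parameters $A \geq 1$ and $\eps \in (0,1)$.

\medskip

{\bf Step 1. [Inviscid growth]}
{\it There are numbers $\delta(A)$, tending to zero as $A \to \infty$, such that for all $W_0 \in X^4$,
\begin{equation}\label{eq:inviscid}
\norm{A^{-1} e^{A\L} W_0 - \ell(W_0) Z}_{L^2} \leq \delta(A) \norm{W_0}_{H^4} \, .
\end{equation}
}

Let $h_0$ be the profile of $W_0$. By Lemma~\ref{lem:L}, the profile $h(r,s)$ of $e^{s\L}W_0$ solves $\p_s h = Mh$ with initial value $h_0$. The operator $M$ is bounded on $C^1_b([0,\infty))$, so this problem has only one solution in that space. We claim that it is
\begin{equation}\label{eq:explicit}
h = (\p_s + i\zeta)(sF) \, , \qquad F(r,s) := h_0(1) - \int_r^1 e^{-is\zeta(\rho)} h_0'(\rho) \, d\rho \, .
\end{equation}
Indeed, the function so defined equals $h_0$ when $s=0$ and when $r \geq 1$. Since $F' = e^{-is\zeta}h_0'$, it satisfies
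\begin{equation}\label{eq:hprime}
h' = e^{-is\zeta} h_0' + i\zeta' sF \, ,
\end{equation}
and applying $\p_s + i\zeta$ gives $(\p_s + i\zeta) h' = i\zeta' h$. Thus $\p_s h$ and $Mh$ have the same $r$-derivative. Both vanish for $r \geq 1$, and the claim follows.

Let $q$ be the profile of $Q := A^{-1}(e^{A\L}W_0 - W_0) - \ell(W_0)Z$. It vanishes for $r \geq 1$. For $r \leq 1$, by~\eqref{eq:hprime},
\[
q'(r) = \frac{e^{-iA\zeta(r)} - 1}{A} \, h_0'(r) - i\zeta'(r) \int_r^1 e^{-iA\zeta} h_0' \, d\rho \, .
\]
Set $J_A(r) := \int_r^1 e^{-iA\zeta} \, d\rho$. After an integration by parts, the integral in the formula for $q'$ equals $J_A(r) h_0'(r) + \int_r^1 J_A h_0'' \, d\rho$. In view of~\eqref{eq:rep} and the support of $q$,
\[
\norm{Q}_{L^2} \les \norm{q'}_{L^\infty} \les \big( A^{-1} + \norm{J_A}_{L^\infty(0,1)} \big) \norm{W_0}_{H^4} \, .
\]
Since $\zeta'<0$ on $(0,1)$, the substitution $y = \zeta(\rho)$ and the Riemann-Lebesgue lemma show that $J_A(r) \to 0$ for each $r \in [0,1]$. The functions $J_A$ are $1$-Lipschitz, so the convergence is uniform. Adding $A^{-1}W_0$ to $Q$, we obtain~\eqref{eq:inviscid}.

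\medskip

{\bf Step 2. [A short pulse is nearly inviscid]}
{\it Let $a \in C^\infty_0((0,\eps))$ be non-negative with $\int a \, dt = A$. The solution of~\eqref{eq:pulse} with $W(0) = W_0 \in X^4$ satisfies
\begin{equation}\label{eq:short}
\norm{W(\eps) - e^{A\L} W_0}_{L^2} \leq \eps \, e^{CA} \norm{W_0}_{H^4} \, .
\end{equation}
}

Since $\L$ is bounded, Picard iteration in Duhamel's formula gives, for each $W_0 \in X^k$ with $k \geq 2$, a unique solution $W \in C([0,\infty);X^k) \cap C^1([0,\infty);X^{k-2})$. By Gronwall's inequality, $\norm{W(t)}_{H^k} \leq e^{C_kA}\norm{W_0}_{H^k}$. With $b(t) := \int_t^\eps a \, ds \in [0,A]$, we have
\[
W(\eps) - e^{A\L} W_0 = \int_0^\eps \frac{d}{dt} \big( e^{b(t)\L} W(t) \big) \, dt = - \int_0^\eps e^{b(t)\L} \Lambda^\beta W(t) \, dt \, .
\]
The last integrand is bounded in $L^2$ by $e^{CA}\norm{W_0}_{H^4}$, which proves~\eqref{eq:short}.

\medskip

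{\bf Step 3. [Diffusion reaches a larger scale]}
{\it There is $\lambda>1$ such that $\kappa := (e^{-\Lambda^\beta}Z)_1(\lambda e_1)$ is not zero.}

\smallskip

Otherwise, by~\eqref{eq:rep}, the field $G := e^{-\Lambda^\beta}Z$ has compact support. Then both $\widehat G$ and $\widehat Z$ are entire. Choose a unit vector $\xi$ and an index $j$ for which $\sigma \mapsto \widehat Z_j(\sigma\xi)$ is not identically zero. For small real $\sigma \neq 0$,
\[
e^{-|\sigma|^\beta} = \widehat G_j(\sigma\xi) \big/ \widehat Z_j(\sigma\xi) \, .
\]
The right-hand side is meromorphic in $\sigma$. It has no pole at $0$, because the left-hand side is bounded. Hence $e^{-|\sigma|^\beta}$ is smooth at $\sigma=0$, which is false for $0<\beta<2$.

\medskip

{\bf Step 4. [The period map]}
{\it Fix $\lambda$ as in Step 3, and let $a$ and $W$ be as in Step 2. For suitable $A$ and $\eps$, the operator
\[
K \colon X^4 \to X^4 \, , \qquad KW_0 := W(\lambda \, \cdot \, , 1+\eps) \, ,
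\]
has an eigenvalue $\mu$ with $|\mu| \geq 1$, with an eigenvector $\eta$ lying in every $X^k$.}

\smallskip

The operator $BY := (e^{-\Lambda^\beta}Y)(\lambda \, \cdot)$ is bounded from $X^0$ to every $X^k$. Since $a=0$ after time $\eps$, we have $KW_0 = B[W(\eps)]$. Put $\Phi := \kappa^{-1}BZ$, so that $\ell(\Phi)=1$. None of $B$, $\kappa$, $\Phi$ depends on $A$ or $\eps$. By~\eqref{eq:inviscid} and~\eqref{eq:short},
\begin{equation}\label{eq:rankone}
\frac{1}{A\kappa} KW_0 = \ell(W_0) \Phi + EW_0 \, , \qquad \norm{E} := \norm{E}_{X^4 \to X^4} \les \delta(A) + \eps e^{CA} \, .
\end{equation}
Taking $A \geq 2/|\kappa|$ large and then $\eps$ small, we arrange that
\[
\norm{E} \leq \tfrac14 \, , \qquad 4 \norm{E} \, \norm{\ell} \, \norm{\Phi}_{H^4} \leq \tfrac12 \, .
\]
For $z$ in the disc $D := \{ z \in \C : |z-1| \leq 1/2 \}$, let $\eta_z := (I - E/z)^{-1}\Phi$. The Neumann series gives $\norm{\eta_z - \Phi}_{H^4} \leq 4\norm{E} \, \norm{\Phi}_{H^4}$. Hence $z \mapsto \ell(\eta_z)$ maps $D$ continuously into itself, and by Brouwer's theorem it has a fixed point $z$. The field $\eta := \eta_z$ is non-zero, and
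\[
z\eta = z\Phi + E\eta = \ell(\eta)\Phi + E\eta \, .
\]
By~\eqref{eq:rankone}, this says that $K\eta = \mu\eta$ with $\mu := A\kappa z$, and $|\mu| \geq A|\kappa|/2 \geq 1$. Finally, $\eta = \mu^{-1}K\eta$ lies in the range of $B$, hence in every $X^k$.

\medskip

To conclude, let $W$ be the solution with initial value $\eta$. By~\eqref{eq:pulse}, it is smooth in time with values in every $X^k$. Translate $a$ and $W$ forward in time by $t_0 := (1+\eps)/(\lambda^\beta-1)$. Since $t_0 + 1 + \eps = \lambda^\beta t_0$, the relation $K\eta=\mu\eta$ becomes~\eqref{eq:period}.
\end{proof}

\section{Nonlinear theory}\label{sec:nonlin}

It remains to join the periods together and to check that the force is integrable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\lambda,t_0,a,\mu,W$ as in Proposition~\ref{pro:period}. Implicit constants may now depend on these objects, but not on the index $n$ below.

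\emph{Step 1. Construction of two distinct solutions}. Let $t_n := \lambda^{-n\beta}t_0$, and divide $(0,\infty)$ into $I_0 := [t_0,\infty)$ and $I_n := [t_n,t_{n-1})$, $n \geq 1$. For $t \in I_n$, $n \geq 0$, define
\begin{equation}\label{eq:vw}
\begin{aligned}
v(x,t) &:= \lambda^{n(\beta-1)} \, a(\lambda^{n\beta}t) \, U(\lambda^n x) \, , \\
w(x,t) &:= \Re \big[ \mu^{-n} \, W(\lambda^n x, \lambda^{n\beta} t) \big] \, .
\end{aligned}
\end{equation}
Equation~\eqref{eq:lin} is linear in $w$ and has real coefficients, so by~\eqref{eq:pulse} and scaling it holds on each $I_n$. By~\eqref{eq:period}, the two one-sided limits of $w$ at $t_n$ agree. Near $t_n$, the field $v$ vanishes and $\p_t w = -\Lambda^\beta w$ on both sides, so the time derivatives agree as well. Consequently, $v,w \in C^\infty((0,\infty);H^k)$ for every $k$, and~\eqref{eq:lin} holds for all $t>0$.

Set $u := v+w$ and $\bar u := v-w$, and define $f$ by~\eqref{eq:force}. By~\eqref{eq:lin},
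\[
(\p_t + \Lambda^\beta)(v \pm w) + (v \pm w) \cdot \nabla (v \pm w) = f \pm (I-\PP)(v \cdot \nabla w + w \cdot \nabla v) \, .
\]
The last term is a gradient. Thus $u$ and $\bar u$ are smooth solutions of~\eqref{eq:NS} for $t>0$, with the same force.

If an element of $X^0$ has zero real part, then~\eqref{eq:sym} with $\theta=\pi/2$ shows that its imaginary part vanishes too. Hence $u-\bar u = 2w$ is non-zero at every time $t_n$, and by continuity at nearby times. Since $t_n \to 0$, the solutions differ on $\R^2 \times (0,T)$ for every $T>0$.

\emph{Step 2. Integrability of the force}. Let $n \geq 1$ and $t \in I_n$. From~\eqref{eq:vw} and $|\mu| \geq 1$, a change of variables gives
\begin{equation}\label{eq:small}
\norm{v}_{L^2} \les \lambda^{-n(2-\beta)} \, , \qquad \norm{w}_{L^2} \les \lambda^{-n} \, ,
\end{equation}
as well as
\[
\norm{\p_t v + \Lambda^\beta v + v \cdot \nabla v}_{L^2} \les \lambda^{n(2\beta-2)} \, , \qquad \norm{w}_{L^\infty} \norm{\nabla w}_{L^2} \les 1 \, .
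\]
Since $|I_n| \les \lambda^{-n\beta}$ and $0<\beta<2$,
\[
\int_0^{t_0} \norm{f}_{L^2} \, dt \les \sum_{n \geq 1} \big( \lambda^{-n(2-\beta)} + \lambda^{-n\beta} \big) < \infty \, .
\]
On compact subsets of $(0,\infty)$, the function $\norm{f(t)}_{L^2}$ is bounded. At times $t = \lambda^\beta t_0 + s$ with $s>0$, we have $v=0$ and $w(t) = e^{-s\Lambda^\beta} w(\lambda^\beta t_0)$. The Cauchy-Schwarz inequality and Plancherel's theorem give
\[
\norm{w}_{L^\infty} \les \norm{e^{-s|\xi|^\beta}}_{L^2_\xi} \les s^{-1/\beta} \, , \qquad \norm{\nabla w}_{L^2} \les \sup_\xi |\xi| e^{-s|\xi|^\beta} \les s^{-1/\beta} \, .
\]
Therefore $\norm{f}_{L^2} = \norm{w \cdot \nabla w}_{L^2} \les s^{-2/\beta}$, which is integrable at infinity because $\beta<2$. We conclude that $f \in L^1_t L^2_x(\R^2 \times \R_+)$.

\emph{Step 3. The Leray-Hopf property}. We argue for $u$; the case of $\bar u$ is identical. By~\eqref{eq:small}, $u(t) \to 0$ in $L^2$ as $t \to 0^+$. Also, $\norm{u(t)}_{L^2}$ is continuous for $t>0$ and non-increasing for $t \geq \lambda^\beta t_0$, so $u \in L^\infty_t L^2_x$. Testing the equation with $u$ gives, for $0<t'<t$,
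\[
\frac12 \norm{u(t)}_{L^2}^2 + \int_{t'}^t \norm{\Lambda^{\frac\beta2} u}_{L^2}^2 \, ds = \frac12 \norm{u(t')}_{L^2}^2 + \int_{t'}^t \int_{\R^2} f \cdot u \, dx \, ds \, .
\]
Since $f \cdot u \in L^1(\R^2 \times \R_+)$, we may let $t' \to 0^+$. This yields~\eqref{eq:energy} with equality and $u_0 \equiv 0$, and hence also $u \in L^2_t \dot H^{\beta/2}_x(\R^2 \times \R_+)$. The same limit extends the weak formulation to test functions which do not vanish at $t=0$. Thus $u$ and $\bar u$ are Leray-Hopf solutions with zero initial velocity.
\end{proof}

\end{document}
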